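\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{TB}{The Turaev--Bleile Theorem}
\newtheorem*{ALT}{The Algebraic Loop Theorem}

\begin{document}

\title[Realizing $PD_3$-pairs with compressible boundary]
{A short proof of the realization theorem for $PD_3$-pairs
with compressible boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hillman's theorem on the fundamental triples of
$PD_3$-pairs whose boundary is aspherical but need not be $\pi_1$-injective.
The proof shows that his hypothesis on free factors can be omitted.
\end{abstract}

\keywords{Algebraic Loop Theorem, cut, $PD_3$-pair, Turaev condition}

\subjclass{57P10}

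\maketitle

The fundamental triple of a $PD_3$-complex consists of its fundamental group,
its orientation character and the image of its fundamental class in the
homology of the group.
Hendriks showed that this is a complete homotopy invariant \cite{He},
and Turaev found the condition under which a given triple occurs \cite{Tu}.
Bleile carried both results over to pairs with aspherical boundary,
assuming for the second that the boundary is $\pi_1$-injective \cite{Bl}.

Hillman treated compressible boundaries, for groups without
orientation-reversing involutions
(\cite[Theorem 11]{Hi20}; see also \cite[Chapter 13]{Hi}).
He gave four necessary conditions, and showed that if the group also has
a free factor of sufficiently large rank then they imply that the triple is
realized by a ``well-built'' pair, one assembled from standard pieces by
connected sums and 1-handles.
His proof is an induction in four stages, which deal in turn with
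non-separating curves, interior sums, boundary sums, and handles joining
distinct boundary components.
More recently he has shown that pairs with aspherical ambient space are
well-built, leaving the general case open \cite{Hi26}.
(The preprint \cite{RS} approaches realization differently, by modifying
the construction of \cite{Bl}. We do not use it.)

We shall prove Hillman's theorem without the hypothesis on free factors
(Theorem \ref{main}), by making all the compressions at once.
Let $K$ be a classifying space for the group $G$, and let $V$ be the cobordism
from the proposed boundary $Y$ to the fully compressed surface $N$.
There are two main points.
Firstly, the Turaev condition forces restriction from $H^1(K;\Z[G])$ to
$H^1(V;\Z[G])$ to be onto.
Secondly, whenever this map is onto, $K$ splits as $K_0\cup_NV$.
The $\pi_1$-injective case then gives a pair $(Q,N)$ realizing $(K_0,N)$,
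and $Q\cup_NV$ is the pair that we want.
There is no induction on the peripheral system, and no need to tell apart
the kinds of handle or to count free factors.

The theorems of Turaev and Bleile and of Crisp that we quote are stated in \S1;
both are also quoted in \cite{Hi20}.
In \S2 we prove the first necessary condition directly,
by a periodicity argument adapted from \cite{Cr00}.
The splitting of $K$ is found in \S3.
It is a relative form of the criterion of Dunwoody
\cite[Corollary IV.5.3]{DD} used in \cite{Hi20},
and we give an elementary proof by his method of nested cuts \cite{Du82},
as simplified by Kr\"on \cite{Kr}.
In \S4 we examine the Turaev condition, and in \S5 we prove the theorem.

\section{necessary conditions}

Let $G$ be a finitely presentable group, $\Lambda=\Z[G]$,
and $w:G\to\Z^\times$ a homomorphism.
We say that $w$ {\it splits\/} if it is nontrivial on some element of order 2.
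Since $PD_2$-groups are surface groups, a finite family of homomorphisms
$\kappa_j:S_j\to G$ from $PD_2$-groups is represented by a pair $(K,Y)$,
where $K$ is a $K(G,1)$-complex with finite 2-skeleton and $Y=\amalg Y_j$ is a
closed surface with aspherical components.
The pair determines the $\kappa_j$ up to conjugacy,
and $H_3(G,\{\kappa_j\};\Z^w)=H_3(K,Y;\Z^w)$.
A $PD_3$-pair $(P,Y)$ has {\it fundamental triple\/}
$[(G,\{\kappa_j\}),w,\mu]$, or {\it realizes\/} $(K,Y,\mu)$,
if there is a map $p:P\to K$ which is the identity on $Y$ and an isomorphism on
$\pi_1$, with $p^*w=w_1(P)$ and $p_*[P,Y]=\mu$.

We use mapping cylinders freely to turn maps into inclusions.
If $L\subset K$ then $\widetilde L$ is its preimage in the universal cover
$\widetilde K$, and $L$ is {\it $\pi_1$-injective\/} if each of its
components is.
Let $C_*=C_*(\widetilde K,\widetilde L)$ and
$C^q=\mathrm{Hom}_\Lambda(C_q,\Lambda)$, and put $F^2(K,L)=C^2/\delta C^1$.
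Let $I(G)$ be the kernel of the ring homomorphism $\Lambda\to\Z$ extending $w$.
If $\mu\in H_3(K,L;\Z^w)$ is represented by $1\otimes c$ then
$\partial c\in I(G)C_2$, and so we have a homomorphism of right modules
\[
\nu(\mu):F^2(K,L)\to I(G),\qquad [u]\mapsto u(\partial c).
\]
The class $\mu$ satisfies the {\it Turaev condition\/} if $\nu(\mu)$ is a
{\it projective homotopy equivalence}, that is, invertible modulo homomorphisms
which factor through projective modules.
The condition is independent of $c$ and invariant under homotopy equivalence
of pairs \cite{Tu,Bl}.
(In these references the $w$-twisted involution is used to pass to left
modules, and $I(G)$ becomes the augmentation ideal.)
When $w|_Y=w_1(Y)$, a class $\mu\in H_3(K,Y;\Z^w)$ satisfies the
{\it boundary compatibility condition\/} if $\partial\mu$ is a fundamental
class for $Y$.

\begin{TB}[\cite{Tu}, {\cite[\S1 and \S4]{Bl}}]
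If $(K,Y,\mu)$ is realized by a $PD_3$-pair then $w|_Y=w_1(Y)$ and $\mu$
satisfies the boundary compatibility and Turaev conditions.
The converse holds if $Y$ is empty or $\pi_1$-injective.
\end{TB}

Let $\Phi$ be a finite family of disjoint 2-sided simple closed curves on $Y$
which are null-homotopic in $K$.
Let $V=V(\Phi)$ be the 3-manifold obtained by adding 2-handles to
$Y\times[0,1]$ along $\Phi\times\{1\}$.
Then $\partial V=Y\amalg N$, where $N$ is the result of surgery on $\Phi$.
(We keep any 2-spheres in $N$.)
The inclusion of $Y$ extends over $V$, so we may assume that $V\subset K$.
Each component $V_j$ of $V$ contains one $Y_j$, and $S_j$ maps onto
$\pi_1(V_j)$.
Hence if $w|_Y=w_1(Y)$ then $w|_V=w_1(V)$ and $w|_N=w_1(N)$.
Viewed from the other end, $V$ is obtained by adding 1-handles to
$N\times[0,1]$, and so it deformation retracts onto the union of $N$ with
finitely many arcs.
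Thus $\pi_1(V_j)$ is the free product of the groups of the components of
$N\cap V_j$ with a free group.

The $\kappa_j$ are {\it geometric\/} if their kernels are normally generated
by such a family $\Phi$, or equivalently if some $V(\Phi)$ is $\pi_1$-injective.
They are {\it torsion free geometric\/} if their images are also torsion free.
In that case $\kappa_j(S_j)\cong\pi_1(V_j)$ is a free product of
$PD_2$-groups and a free group $F_j$, whose rank is denoted by $r(\kappa_j)$.

\begin{ALT}[\cite{Cr07}; see also {\cite[Theorem 3.10]{Hi}}]
If $(K,Y,\mu)$ is realized by a $PD_3$-pair then $\Phi$ may be chosen so that
$N$ is $\pi_1$-injective.
\end{ALT}

We need two standard constructions \cite[\S2]{Wa}, \cite[\S2 and \S5]{Bl}.
The union of $PD_3$-pairs along boundary components on which the induced
fundamental classes cancel is a $PD_3$-pair.
The interior connected sum of $PD_3$-pairs $Q_i$ is a $PD_3$-pair,
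and the collapse onto $\vee Q_i$ is the identity on the boundary,
is an isomorphism on $\pi_1$, and sends the fundamental class to the sum of the
given fundamental classes.

Following \cite{Hi20}, we call a pair {\it well-built\/} if it results from
adding 1-handles to a connected sum (interior or boundary) in which each summand
is a $PD_3$-complex, a solid torus, a solid Klein bottle, or a $PD_3$-pair
with aspherical ambient space and aspherical, $\pi_1$-injective boundary.

\section{ends and torsion}

\begin{lemma}
\label{ends}
Let $(P,Y)$ be a $PD_3$-pair such that $G=\pi_1(P)$ is finitely presentable
and $w=w_1(P)$ does not split.
Then each indecomposable free factor of $G$ has one end or is virtually free.
\end{lemma}

\begin{proof}
By accessibility \cite{Du85}, such a factor is the fundamental group of a finite
graph of finitely generated groups in which the edge groups are finite and the
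vertex groups have at most one end.
If all vertex groups are finite it is virtually free.
A torsion free vertex group is a free factor, so it is enough to show that every
finitely generated subgroup $U\leq G$ with one end is torsion free.

Suppose that $C\leq U$ has prime order. Then $w(C)=1$, as $w$ does not split.
Let $X$ be the double of $P$ along $Y$ (or $P$ itself, if $Y$ is empty).
This is a $PD_3$-complex which retracts onto $P$, and so $U\leq\pi=\pi_1(X)$.
By duality, the reduced homology of the universal cover $\widetilde X$ is
concentrated in degree 2, where it is isomorphic as a $C$-module to
$\Pi=H^1(\pi;\Z[\pi])$, and $H_q(\widetilde X/C;\Z)=0$ for $q>3$.
The spectral sequence of the covering $\widetilde X\to\widetilde X/C$
gives $H_2(C;\Pi)\cong H_5(C;\Z)\not=0$.

Now $\Pi\cong M/\Z$, where $M$ is the module of locally constant integer-valued
functions on the space of ends of $\pi$.
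The end of $U$ determines an end of $\pi$ fixed by $C$, and evaluation there
shows that $M\cong\Z\oplus\Pi$ as a $C$-module.
But $M$ is a direct limit of permutation modules, one for each $C$-invariant
partition of the space of ends into finitely many open sets.
Since $H_2(C;\Z)=H_2(C;\Z[C])=0$ we get $H_2(C;M)=0$, a contradiction.
\end{proof}

\section{splitting along arcs}

A {\it cut\/} in a connected graph $\Gamma$ is a partition of the vertices into
two {\it sides\/} $A$ and $A^*$ such that the set $\delta A$ of edges joining
$A$ to $A^*$ is finite. We refer to a cut by either of its sides.
A cut {\it divides\/} a set if both sides meet that set, and it {\it crosses\/}
another cut if it divides both sides of the other. Crossing is symmetric.

Suppose that $G$ acts on $\Gamma$, and that $\mathcal E\subseteq\mathcal L$ are
invariant sets of edges, with $\mathcal E$ a finite union of free orbits.
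For $e\in\mathcal E$, an {\it $e$-cut\/} is a cut $A$ with
$\delta A\cap\mathcal L=\{e\}$.
In the next proof the finiteness argument is that of \cite{TW},
the exchange of cuts is as in \cite{GH},
and the device of counting crossings is from \cite{Kr}.

\begin{lemma}
\label{cuts}
If there is an $e$-cut for each $e\in\mathcal E$ then there are $e$-cuts $A_e$,
no two of which cross, such that $A_{ge}=gA_e$ for all $g\in G$ and
$e\in\mathcal E$.
\end{lemma}

\begin{proof}
Call an $e$-cut $A$ {\it thin\/} if $|\delta A|$ is least among $e$-cuts.
These least values are bounded, since $\mathcal E/G$ is finite.
Each side of a thin $e$-cut spans a connected subgraph, for otherwise we could
reduce $|\delta A|$ by replacing that side by its component which meets $e$.

In any connected graph, an edge $a$ lies in $\delta A$ for only finitely many
cuts $A$ with connected sides and $|\delta A|\leq k$.
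Indeed, if deleting $a$ disconnects the graph there is just one.
Otherwise, fix a path which joins the ends of $a$ and avoids $a$.
Then $\delta A$ contains an edge of this path, and we may delete $a$ and use
induction on $k$.
Hence each edge of $\Gamma$ lies in $\delta A$ for only finitely many thin
cuts $A$.

Let $\gamma A$ be the set of thin cuts which cross a given thin cut $A$,
and let $\Delta$ be a finite connected subgraph containing $\delta A$.
If $B$ is thin and $\delta B$ has no edge in $\Delta$ then one side of $B$
misses $\Delta$, and so, being connected, is not divided by $A$.
Therefore $\gamma A$ is finite.
For one $e$ in each orbit choose a thin $e$-cut $A_e$ with $|\gamma A_e|$ least,
and put $A_{ge}=gA_e$.

Suppose that $A_e$ crosses $A_f$. Then $e\not=f$.
Let $A$ be the side of $A_e$ which contains neither end of $f$,
and $B$ the side of $A_f$ which contains neither end of $e$.
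Put $A'=A\cap B^*$ and $B'=B\cap A^*$. We claim that
\[
\theta A'\cup\theta B'\subseteq\theta A\cup\theta B
\quad\text{and}\quad
\theta A'\cap\theta B'\subseteq\theta A\cap\theta B,
\]
both for $\theta=\delta$ and for $\theta=\gamma$.
For $\delta$ the first inclusion is clear, and the second holds because an edge
in $\delta A'\cap\delta B'$ joins $A'$ to $B'$.
A cut which crosses $A'$ divides $A$, $B^*$ and $A^*\cup B$.
Since $A^*$ meets $B$ it divides one of these two sets, and so crosses $A$ or
$B$. The same applies to $B'$.
Finally, a cut which divides both $A'$ and $B'$ divides each of
$A$, $A^*$, $B$ and $B^*$. This proves the claim.

By the choice of sides, $A'$ is an $e$-cut and $B'$ is an $f$-cut.
The claim gives $|\delta A'|+|\delta B'|\leq|\delta A|+|\delta B|$,
so both are thin.
It also gives $|\gamma A'|+|\gamma B'|<|\gamma A|+|\gamma B|$,
the inequality being strict because $B$ crosses $A$ but neither $A'$ nor $B'$.
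This contradicts the choice of $A_e$ or of $A_f$.
\end{proof}

\begin{lemma}
\label{split}
Let $L$ be a finite complex obtained from a subcomplex $N$ by attaching
$1$-cells, and let $\iota:L\to K$ be a map such that
\begin{equation}
\iota^*:H^1(K;\Lambda)\to H^1(L;\Lambda)\quad\text{is onto.}\tag{$*$}
\end{equation}
Then $\iota$ extends to a homotopy equivalence $K_0\cup_NL\to K$,
for some complex $K_0\supseteq N$ with aspherical components.
\end{lemma}

\begin{proof}
We may assume that $\iota$ is the inclusion of a subcomplex.
Let $\Gamma$ be the 1-skeleton of $\widetilde K$, let $\mathcal L$ be the set of
edges of $\widetilde L$, and let $\mathcal E$ consist of those not in
$\widetilde N$.
In degrees $\leq2$, cochains with coefficients $\Lambda$ are the same as finitely
supported integral cochains on the covering spaces.
If $e\in\mathcal E$ then the cochain on $\widetilde L$ which is 1 on $e$ and 0
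elsewhere is a cocycle.
By $(*)$ it extends to a finitely supported cocycle on $\widetilde K$,
which is the coboundary of some function $h$ on the vertices.
If $h$ takes the values $n$ and $n+1$ at the ends of $e$ then
$\{x\mid h(x)>n\}$ is an $e$-cut.
Thus we may choose cuts $A_e$ as in Lemma \ref{cuts}.

Let $\rho(x,y)$ be the number of $e\in\mathcal E$ for which $A_e$ divides
$\{x,y\}$.
This is finite, since $\Gamma$ is connected, $G$ acts freely on its edges
and $\mathcal E/G$ is finite.
Let $T$ be the $G$-graph with edge set $\mathcal E$ whose vertices are the
classes $[x]$ of vertices of $\Gamma$ under the relation $\rho(x,y)=0$.
Suppose that $A_e$ divides $\{x,y\}$, and let $x'$ and $y'$ be the ends of $e$
on the sides of $x$ and $y$, respectively.
No other $A_f$ divides $\{x',y'\}$, and none divides both $\{x,x'\}$ and
$\{y',y\}$, as it would then cross $A_e$.
Hence $\rho(x,y)=\rho(x,x')+1+\rho(y',y)$, and so $T$ is connected, by induction
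on $\rho$.
Each edge $e$ separates $T$, being the only edge of $T$ between the sides
of $A_e$. Thus $T$ is a tree.

Embed $\widetilde N$ equivariantly in $\widetilde K\times T^0$, by sending the
component containing a vertex $x$ into $\widetilde K\times\{[x]\}$.
This is well defined, since no $\delta A_e$ has an edge in $\widetilde N$.
Let $K_0=(\widetilde K\times T^0)/G$.
The complex $(\widetilde K\times T^0)\cup_{\widetilde N}\widetilde L$ consists of
copies of $\widetilde K$ joined by arcs in the pattern of $T$,
and so is contractible.
Its projection to $\widetilde K$ is a $G$-map of contractible free $G$-complexes,
and the induced map $K_0\cup_NL\to K$ is the required homotopy equivalence.
\end{proof}

The lemma applies also with $V$ in place of $L$,
since $V$ deformation retracts onto the union of $N$ and some arcs.
Note that $K_0$ has finitely many components, and that their fundamental groups
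are free factors of $G$, and so are finitely presentable.

\section{the turaev condition}

The first paragraph of the next proof follows an observation in \cite[\S4]{Hi20}.
The second is what replaces the hypothesis on free factors.

\begin{lemma}
\label{onto}
If $\mu\in H_3(K,Y;\Z^w)$ satisfies the Turaev condition then so does its image
$\mu_V\in H_3(K,V;\Z^w)$.
If, moreover, $V$ is $\pi_1$-injective then the inclusion of $V$ into $K$
satisfies $(*)$.
\end{lemma}

\begin{proof}
Up to homotopy, $V$ is the union of $Y$ with $|\Phi|$ 2-cells,
and these are relative cycles for $(K,Y)$.
Hence $F^2(K,Y)=F^2(K,V)\oplus\Lambda^{|\Phi|}$.
The restriction of $\nu(\mu)$ to the first summand is $\nu(\mu_V)$,
and this proves the first assertion.

It follows that $F^2(K,V)$ is a direct summand of the sum of $I(G)$ and a
projective module, and so embeds in a free module.
Thus an element of $F^2(K,V)$ is 0 if every homomorphism to $\Lambda$ vanishes
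on it.
Let $C_*=C_*(\widetilde K,\widetilde V)$.
Since $C_1$ and $C_2$ are finitely generated free modules, each homomorphism
from $C^2/\delta C^1$ to $\Lambda$ is given by evaluation on a 2-cycle.
If $V$ is $\pi_1$-injective then $H_2(C_*)\cong H_1(\widetilde V;\Z)=0$,
so all 2-cycles are boundaries, and cocycles vanish on them.
Hence each 2-cocycle is 0 in $C^2/\delta C^1$.
Therefore $H^2(K,V;\Lambda)=0$, which implies $(*)$.
\end{proof}

The following argument is the one used for the splitting theorems in
\cite{Tu} and \cite{Bl}.

\begin{lemma}
\label{pieces}
Suppose that $K=K_0\cup_NV$, and that each component of $K_0$ is a finite wedge
of connected complexes, joined at a vertex not in $N$.
Let $\{K_i\}$ be the set of all these summands, and let $N_i=N\cap K_i$. Then
\[
H_3(K,V;\Z^w)=H_3(K_0,N;\Z^w)=\oplus_iH_3(K_i,N_i;\Z^w),
\]
and if a class $\Sigma\mu_i$ satisfies the Turaev condition then so does
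each $\mu_i$.
\end{lemma}

\begin{proof}
Let $G_i=\pi_1(K_i)$ and $\Lambda_i=\Z[G_i]$.
Then $G$ is the free product of the $G_i$ and a free group, of rank $t$ say,
and so $I(G)=(\oplus_iI(G_i)\otimes_{\Lambda_i}\Lambda)\oplus\Lambda^t$.
In positive degrees the chain complex of $(K,V)$ is the direct sum of the
complexes induced from those of the pairs $(K_i,N_i)$.
This gives the first assertion.
It also shows that
$F^2(K,V)=\oplus_iF^2(K_i,N_i)\otimes_{\Lambda_i}\Lambda$,
and that $\nu(\Sigma\mu_i)$ is the direct sum of the maps
$\nu(\mu_i)\otimes_{\Lambda_i}\Lambda$ and the map $0\to\Lambda^t$.
If a direct sum of maps is a projective homotopy equivalence then so is each
summand.
Changing rings along a retraction $G\to G_i$ preserves projective modules,
and takes $\nu(\mu_i)\otimes_{\Lambda_i}\Lambda$ back to $\nu(\mu_i)$.
\end{proof}

\section{the realization theorem}

In \cite[Theorem 11]{Hi20} the converse below is proved assuming also (1), (3)
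and the existence of a large enough free factor.
As the $\kappa_j$ are only determined up to conjugacy, condition (3) is
understood to hold for a suitable choice of paths to the base-point.

\begin{theorem}
\label{main}
Suppose given a finitely presentable group $G$, finitely many homomorphisms
$\kappa_j:S_j\to G$ from $PD_2$-groups, a homomorphism $w:G\to\Z^\times$ that
does not split, and a class $\mu\in H_3(G,\{\kappa_j\};\Z^w)$.
If some $PD_3$-pair has fundamental triple $[(G,\{\kappa_j\}),w,\mu]$ then
\begin{enumerate}
\item the indecomposable factors of $G$ which have more than one end are
virtually free;
\item each $\kappa_j$ is torsion free geometric, with $w\circ\kappa_j=w_1(S_j)$;
\item the free factors $F_j$ of the groups $\kappa_j(S_j)$ together generate a
free factor of $G$ which is free of rank $r=\Sigma_jr(\kappa_j)$; and
\item the boundary compatibility and Turaev conditions hold for $\mu$.
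\end{enumerate}
Conversely, if $(2)$ and $(4)$ hold then there is a well-built $PD_3$-pair
with this fundamental triple.
\end{theorem}

\begin{proof}
Suppose that $(P,Y)$ realizes $(K,Y,\mu)$.
Then (1) is Lemma \ref{ends}, while (4) and the equations
$w\circ\kappa_j=w_1(S_j)$ are part of the Turaev--Bleile Theorem.
Since $H^2(P,Y;\Lambda)\cong H_1(P;\Lambda)=0$,
restriction maps $H^1(K;\Lambda)=H^1(P;\Lambda)$ onto $H^1(Y;\Lambda)$.
Suppose that the inclusion of $Y$ factors up to homotopy through a map $Y\to L$
which is bijective on components and onto on each fundamental group.
Then $H^1(L;\Lambda)$ injects into $H^1(Y;\Lambda)$, and so $L\to K$
satisfies $(*)$. (Compare \cite[Lemma 6]{Hi20}.)
We shall use this twice.

First take $L=V(\Phi)$, with $\Phi$ given by the Algebraic Loop Theorem.
Then $K\simeq K_0\cup_NV$, by Lemma \ref{split}.
Thus $V$ and $K$ are obtained, up to homotopy, by attaching the same arcs to
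$N$ and to $K_0$.
Since $N$ is $\pi_1$-injective, a reduced word for the first of these graphs of
groups remains reduced in the second, and so $V$ is $\pi_1$-injective.
No component of $N$ is a projective plane, since $w|_N=w_1(N)$ and $w$ does not
split. This proves (2).

Next take $L=\amalg L_j$, where $L_j$ is a $K(\kappa_j(S_j),1)$ which is a wedge
of surfaces and of circles representing a basis for $F_j$.
Lemma \ref{split} shows that $K$ is obtained, up to homotopy, by attaching these
$r$ circles to a complex $K_0$, which must be connected.
Joining each $L_j$ to the base-point by a path in $K_0$ gives
$G=\pi_1(K_0)*(*_jF_j)$. This proves (3).

\smallskip
Now assume (2) and (4).
Choose a minimal family $\Phi$ for which $V=V(\Phi)$ is $\pi_1$-injective.
The components of $N$ are then $\pi_1$-injective, and are spheres or aspherical,
since the groups $\pi_1(V_j)$ are torsion free.
By Lemmas \ref{onto} and \ref{split} we may assume that $K=K_0\cup_NV$.

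By Grushko's Theorem, each component of $K_0$ is homotopy equivalent to a finite
wedge of aspherical complexes with finite 2-skeleta and indecomposable
(possibly trivial) fundamental groups.
Each aspherical component of $N$ may be deformed into one summand,
by the Kurosh Subgroup Theorem, and each sphere may be deformed to a wedge point.
Replace $K_0$ by the mapping cylinder of the resulting map from $N$ to the union
of these wedges.
This does not change the homotopy type of $K$ relative to $V$.
We are now in the situation of Lemma \ref{pieces}.
For each $i$, either $(K_i,N_i)=(D^3,S^2)$, or $K_i$ is a $K(G_i,1)$ with $G_i$
indecomposable and $N_i$ is aspherical and $\pi_1$-injective (or empty).
Write $\mu_V=\Sigma\mu_i$.
Each $\mu_i$ satisfies the Turaev condition,
by Lemmas \ref{onto} and \ref{pieces}.

Since $w|_V=w_1(V)$, the fundamental class $[Y]=\partial\mu$ determines
fundamental classes $[V]$ and $[N]$, with coefficients $\Z^w$, such that
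$\partial[V]=[Y]-[N]$.
The classes $\Sigma\partial\mu_i$ and $[N]$ are both homologous to $[Y]$ in $V$,
and so they are equal, since $H_2(N;\Z^w)$ injects into $H_2(V;\Z^w)$.
Thus each $\partial\mu_i$ is a fundamental class for $N_i$.
Hence $(K_i,N_i,\mu_i)$ is realized by a $PD_3$-pair $(Q_i,N_i)$:
a ball realizes itself, and the Turaev--Bleile Theorem applies to the
other pieces.

For each component of $K_0$ form the interior connected sum of the
corresponding $Q_i$, and let $Q$ be the disjoint union of these sums.
We obtain a map $q:Q\to K_0$ which is the identity on $N$, is bijective on
components and on their fundamental groups, and satisfies $q^*w=w_1(Q)$ and
$q_*[Q,N]=\Sigma\mu_i$. Let
\[
P=Q\cup_NV\quad\text{and}\quad p=q\cup\mathrm{id}_V:P\to K.
\]
Then $p$ is an isomorphism on $\pi_1$, by van Kampen's Theorem.
The boundaries of $[Q,N]$ and $[V]$ cancel along $N$, and so $(P,Y)$ is a
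$PD_3$-pair with orientation character $p^*w$, and $[P,Y]$ has image $[Q,N]$ in
$H_3(P,V;\Z^w)=H_3(Q,N;\Z^w)$.
Therefore $p_*[P,Y]$ and $\mu$ have the same image in $H_3(K,V;\Z^w)$.
Since $H_3(V,Y;\Z^w)=0$ they are equal.
Thus $(P,Y)$ realizes $(K,Y,\mu)$.

By construction $P$ results from adding 1-handles to $Q$,
and a handle which joins two components forms their boundary connected sum.
To see that $P$ is well-built it remains to inspect the summands with
non-empty boundary.
If $N_i$ is aspherical then $G_i$ contains a $PD_2$-group, so it is not
virtually free, and it has one end by Lemma \ref{ends}.
The boundary of the universal cover of $Q_i$ is a union of planes, and so
\[
H_k(Q_i;\Lambda_i)\cong H_k(Q_i,N_i;\Lambda_i)\cong H^{3-k}(G_i;\Lambda_i)=0
\quad\text{for }k\geq2.
\]
Hence $Q_i$ is aspherical.
If $N_i$ is a sphere then it arises from a planar piece of $Y$ cut open along
$\Phi$. This piece has non-empty boundary, as $Y$ is aspherical.
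A curve of $\Phi$ which appeared only once in this boundary would lie in the
normal closure of the others, contrary to the minimality of $\Phi$.
Hence some 1-handle has both feet on $N_i$,
and its union with $Q_i=D^3$ is a solid torus or a solid Klein bottle.
\end{proof}

The following consequence was proved in \cite{Hi26} for $P$ aspherical,
and in \cite{Hi20} after stabilization by copies of $S^2\times S^1$.

\begin{cor}
Let $(P,\partial P)$ be a $PD_3$-pair with aspherical boundary.
If $\pi_1(P)$ is finitely presentable and $w_1(P)$ does not split then
$(P,\partial P)$ is homotopy equivalent to a well-built pair.
\end{cor}

\begin{proof}
The two halves of Theorem \ref{main} give a well-built pair with the same
fundamental triple.
Pairs with aspherical boundary and isomorphic fundamental triples are homotopy
equivalent \cite[Theorem 1.1]{Bl}.
\end{proof}

\end{document}
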